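# The $\mathcal{PT}$-Symmetric Dimer of Coupled Nonlinear Oscillators beyond the Rotating Wave Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of two linearly coupled cubic oscillators with balanced gain and loss, whose phase diagram has so far been known from numerics and the rotating wave approximation (RWA). We construct the symmetric and anti-symmetric periodic orbits at finite coupling, with explicit bounds on the error of the RWA. At weak coupling we obtain in closed form the curve on which the two branches merge and the Floquet exponent there. This exponent, which vanishes in the RWA, is real for the hard potential and imaginary for the soft one. Stability is therefore exchanged before the branches meet, and we compute the width of the resulting window. For the hard potential we also determine the growth law of every unbounded solution. Finally, we prove in that case that nonzero solutions bounded for all time exist exactly below the linear $\mathcal{PT}$ threshold.

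## I. Introduction

Parity-time ($\mathcal{PT}$) symmetry originated in quantum mechanics [1] and was later realized in optical couplers [2] and electrical circuits [3]; see [4] for a review of its nonlinear aspects. The best understood nonlinear example is the Schrödinger dimer. It is integrable [5], and its unbounded solutions have been analyzed in detail [6,7].

Much less is established for oscillators obeying second-order equations. Cuevas, Kevrekidis, Saxena and Khare [8] introduced the basic model, a pair of cubic oscillators with linear coupling $s$ and gain/loss strength $\gamma$. They computed symmetric (S) and anti-symmetric (A) periodic orbits of frequency $\omega$, which merge near the RWA value $\gamma=s/\omega$. They also found effects absent from the RWA, including a narrow instability window of the S branch for the hard potential.

Later work added nonlinear cross-couplings, which lead to Hamiltonian models, integrable amplitude equations and special exact solutions [9–11]. Non-symmetric variants have also been studied [12]. Recent simulations of a related Duffing dimer indicate that bounded motion occupies a finite region of phase space [13]. To our knowledge, neither the finite-amplitude phase diagram nor the growth observed in [8] has been derived from the original equations.

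Here we prove four results for those equations.

1. For the hard potential and $s\le4/5$, which includes the couplings used in [8], the S and A orbits form one continuous family at all amplitudes. For $\omega>1$, the largest $\gamma$ admitting an orbit of frequency $\omega$ lies between $0.92\,s/\omega$ and $s/\omega$.
2. For small $s/\omega^2$, the orbit at which the branches merge has Floquet exponent $\lambda^2\simeq\gamma^2(1-\rho^2)$, with $\rho$ given by elliptic integrals. We show that $0<\rho<1$ for the hard potential and $\rho>1$ for the soft one. This explains the window seen in [8] and gives its width.
3. Every solution of the hard dimer is either eventually confined to a fixed ball or has energy asymptotic to a multiple of $e^{4\gamma t/3}$. In the second case the lossy oscillator keeps a velocity amplitude $\pi s/(2\sqrt2)$.
4. The hard dimer has nonzero solutions bounded for all time if and only if $\gamma$ is below the linear threshold. This fails for the soft dimer.

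Section II recalls the model. Section III constructs the periodic orbits, and Section IV treats their stability. Section V describes the global dynamics for the hard potential, and Section VI lists what remains open.

## II. Model equations and linear analysis

The model of [8] is

$$
\ddot u=-u+sv+\gamma\dot u+\epsilon u^3,\qquad \ddot v=-v+su-\gamma\dot v+\epsilon v^3, \tag{1}
$$

with $\epsilon=1$ (soft) or $\epsilon=-1$ (hard). We take $0<s<1$ throughout. The flow preserves volume, commutes with $(u,v)\to(-u,-v)$, and is reversed by

$$
\mathcal R:(u,\dot u,v,\dot v)\mapsto(v,-\dot v,u,-\dot u).
$$

The linear frequencies satisfy $(\omega^2-1)^2+\gamma^2\omega^2=s^2$. There are two distinct positive roots $\omega_1<\omega_2$ precisely when $|\gamma|<\gamma_{PT}$, where

$$
\gamma_{PT}^2=2-2\sqrt{1-s^2}. \tag{2}
$$

The RWA orbits of [8] can be written as $u=a\cos(\omega t+\varphi/2)$, $v=a\cos(\omega t-\varphi/2)$, with

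$$
\gamma\omega=s\sin\varphi,\qquad a^2=-\frac{4d}{3\epsilon},\qquad d:=\omega^2-1+s\cos\varphi. \tag{3}
$$

The S branch starts at $\varphi=0$ and the A branch at $\varphi=\pi$. They meet in a fold at $\varphi=\pi/2$, where the RWA Floquet exponents vanish.

We call an orbit *stable* if its two nontrivial Floquet multipliers are distinct and on the unit circle. We call it *unstable* if one of them lies outside the circle. Brackets $\langle\cdot\rangle$ denote averages over a period.

## III. Existence of periodic orbit solutions

### A. An exact balance condition

Consider any nonconstant solution of period $2\pi/\omega$, with $\gamma>0$. Multiplying Eqs. (1) by $\dot u$ and $\dot v$ and averaging gives

$$
\gamma\langle\dot u^2\rangle=-s\langle v\dot u\rangle=s\langle u\dot v\rangle=\gamma\langle\dot v^2\rangle>0 .
$$

By the Cauchy–Schwarz and Wirtinger inequalities, $|\langle v\dot u\rangle|\le\langle\dot u^2\rangle/\omega$. Equality would force $u$ to be a constant plus a first harmonic, which leaves the third harmonic of $u^3$ unbalanced. Hence every periodic orbit, symmetric or not, obeys

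$$
\gamma<s/\omega. \tag{4}
$$

### B. Construction of the S and A branches

We separate the first harmonic from the others, as in Cesari's method [14], and use the phase $\varphi\in[0,\pi]$ as a parameter. Put

$$
u(t)=aU(\omega t+\varphi/2),\quad v(t)=u(-t),\quad U=\cos\theta+y,\quad y=\mathrm{Re}\sum_{k=3,5,\dots}c_ke^{ik\theta}. \tag{5}
$$

The reduction $v(t)=u(-t)$ is standard; see [8,15]. With $b=\gamma\omega$, Eqs. (1) become

$$
\omega^2U''-bU'+U-\epsilon a^2U^3=sU(\varphi-\theta). \tag{6}
$$

Write $U^3=\mathrm{Re}\sum N_ke^{ik\theta}$ and $n=\mathrm{Re}\,N_1$. The first harmonic of (6) gives

$$
-\epsilon a^2=d/n,\qquad b=s\sin\varphi+d\,\mathrm{Im}N_1/n. \tag{7}
$$

The higher harmonics give

$$
c_k=\frac dn\,T_k^{-1}N_k,\qquad T_kc=(k^2\omega^2-1+ikb)\,c+se^{-ik\varphi}\bar c. \tag{8}
$$

With $b$ taken from (7), this is a fixed-point problem for $y$. We solve it in the domain

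$$
\epsilon d<0,\qquad 8|d|\le9\omega^2-1-s. \tag{9}
$$

In this domain $\omega^2>|d|$. This is immediate for $d>0$. For $d<0$ it follows from $9(\omega^2-|d|)\ge1+s-|d|\ge\omega^2$. Therefore $k^2\omega^2-1-s-(k^2-1)|d|$ increases with $k$, and it is nonnegative at $k=3$. Since $|T_kc|\ge(k^2\omega^2-1-s)|c|$, we obtain for every real $b$

$$
|d|\,\|T_k^{-1}\|\le\frac1{k^2-1}. \tag{10}
$$

We use the submultiplicative norm given by the sum of the moduli of the Fourier coefficients, and work in the ball $\|y\|=\sum|c_k|\le0.08$. Expand

$$
U^3=\tfrac34\cos\theta+\tfrac14\cos3\theta+\tfrac32(1+\cos2\theta)\,y+(3y^2\cos\theta+y^3).
$$

The last bracket has norm at most $0.02$ and Lipschitz constant at most $1/2$. The linear term sends harmonic $k$ to itself with weight $3/2$ and to $k\pm2$ with weight $3/4$. In the two sums below, its largest contribution comes from $c_3$. Thus

$$
|N_1-\tfrac34|\le0.08,
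$$

$$
\sum_{k\ge3}\frac{|N_k|}{k^2-1}\le\frac1{32}+\frac7{32}(0.08)+\frac{0.02}8,\qquad
\sum_{k\ge3}\frac{k|N_k|}{k^2-1}\le\frac3{32}+\frac{23}{32}(0.08)+\frac{3(0.02)}8 .
$$

In particular $0.67\le n\le0.83$, and the image of $y$ under (8) satisfies

$$
\sum|c_k|\le0.077,\qquad\sum k|c_k|\le0.24. \tag{11}
$$

So the ball is mapped into itself.

The map depends on $y$ through $N_k$, $n$ and $b$. The Lipschitz constant of $(N_k)_{k\ge3}$ in the first weighted sum is at most $9/32$, and that of $N_1$ is at most $5/4$. By (7), that of $b$ is at most $\frac54(0.83/0.67^2)|d|<2.32|d|$. Also $\partial_bT_k^{-1}=-T_k^{-1}(ik)T_k^{-1}$, and $k|d|\,\|T_k^{-1}\|\le3/8$. The total Lipschitz constant is therefore at most

$$
\frac{9/32}{0.67}+\frac{0.077\cdot5/4}{0.67}+\frac38(2.32)(0.077)<\frac23 .
$$

There is thus a unique fixed point in the ball, and it is continuous in $(\omega,\varphi)$. By (8) and (10), $\sum k^2|c_k|<\infty$, so it gives a classical solution.

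At $\varphi=0$ or $\pi$ the map preserves real $c_k$, for which $b=0$. These orbits have $\gamma=0$ and $v=\pm u$. For general $\varphi$, multiplying (6) by $U'$ and averaging gives

$$
\frac bs=\frac{\sin\varphi+\sum_{k\ge3}k\,\mathrm{Im}(c_k^2e^{ik\varphi})}{1+\sum_{k\ge3}k^2|c_k|^2}.
$$

By (11), the two sums are at most $0.0192$ and $0.0576$ in modulus. We have proved the following.

**Result 1.** *For each $(\omega,\varphi)$ in the domain (9), there is exactly one triple $(a,\gamma,y)$ with $a>0$, $\gamma\in\mathbb R$ and $\|y\|\le0.08$ for which (5) solves (1). It is continuous in $(\omega,\varphi)$ and satisfies*

$$
\Big|\frac{\gamma\omega}s-\sin\varphi\Big|<0.08,\qquad 0.67\le\frac{|d|}{a^2}\le0.83 .
$$

*At $\varphi=0$ and $\varphi=\pi$ it is the S and the A orbit of the $\gamma=0$ problem, respectively. As $d\to0$ it shrinks to a linear mode.*

For the **hard potential**, $9\omega^2-1-s-8d=9(1-s\cos\varphi)+d-1-s\ge8-10s$. If $s\le4/5$, condition (9) is therefore just $d>0$, and the amplitude is unrestricted. The value $4/5$ is where the linear modes at $\gamma=0$ are in $3{:}1$ resonance.

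Consequently, for $s\le4/5$ and every $\omega>1$, orbits exist for all $0\le\gamma\le0.92\,s/\omega$. By (4), none exists for $\gamma\ge s/\omega$. If $\omega^2>1+s$, the family joins S to A at fixed frequency, and each $\gamma\ge0$ below its maximum is attained at least twice.

For the **soft potential**, (9) holds whenever $d<0$ and $\omega^2\ge9(1+s)/17$. It also holds at $\varphi=\pi/2$, $\omega^2=(9+s)/17$. For $s\le4/5$ this last orbit has $\gamma>1.2\,s$, whereas $\gamma_{PT}<1.12\,s$. The soft dimer thus has periodic orbits in the linearly broken phase.

## IV. Linear stability beyond the rotating wave approximation

Divide $u$ and $v$ by $\omega$ and use $\omega t$ as time. Equations (1) become

$$
u''+hu-\epsilon u^3=\mu(v+\eta u'),\qquad v''+hv-\epsilon v^3=\mu(u-\eta v'), \tag{12}
$$

where $h=\omega^{-2}$, $\mu=s/\omega^2$ and $\eta=\gamma\omega/s$. We seek orbits of frequency one.

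In this section $\mu$ is small and $\eta$ is bounded. The parameter $h$ ranges over a fixed compact set $\mathcal K$, contained in $[0,1)$ for the hard potential and in $(1,\infty)$ for the soft one. Since $h=0$ is allowed, the hard case includes any fixed $s$ at high frequency. All $O$-terms in Sections IV.B and IV.C are smooth, and are uniform on $\mathcal K$ together with their derivatives.

### A. The uncoupled oscillator

Let $x(\theta,I)$ describe the oscillations of $x''+hx-\epsilon x^3=0$ about zero in action-angle variables, with $x$ maximal at $\theta=0$. Then $x$ is even in $\theta$ and $x(\theta+\pi,I)=-x(\theta,I)$.

At amplitude $X$ the period is $4\int_0^{\pi/2}[h-\epsilon X^2(1+\sin^2\chi)/2]^{-1/2}d\chi$. Hence the frequency $\nu(I)$ satisfies $\epsilon\nu'<0$, and there is a unique $I_0$ with $\nu(I_0)=1$. Define

$$
g(\varphi,I)=\langle x(\theta+\varphi,I)\,x(\theta,I)\rangle,\qquad\mathcal A(I)=-g_\varphi(\pi/2,I).
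$$

We first determine the shape of $g$. The function $Y(\theta)=x_\theta(\theta-\pi/2)$ is even. It has $Y'<0$ on $(0,\pi)$, because the force is restoring. Since $g_{\varphi\varphi}=-\langle Y(\theta+\varphi)Y(\theta)\rangle$, for $0<\varphi<\pi$ we have

$$
g_{\varphi\varphi\varphi}=-\frac1{2\pi}\int_0^\pi Y'(\theta)\,[Y(\theta-\varphi)-Y(\theta+\varphi)]\,d\theta>0 .
$$

Moreover $g$ is even and $g(\pi-\varphi)=-g(\varphi)$. So $-g_\varphi$ vanishes at $0$ and $\pi$ and is strictly concave between them. Its only critical point is a nondegenerate maximum at $\pi/2$.

We will need four scale-invariant quantities, evaluated at $I_0$:

$$
\eta_*=\frac{\nu\mathcal A}I,\qquad\rho=\frac{I\mathcal A'}{\mathcal A},\qquad P=\frac{I\nu'}\nu,\qquad\kappa=-\frac{g_{\varphi\varphi\varphi}}{g_\varphi}\Big|_{\varphi=\pi/2}. \tag{13}
$$

Here $\eta_*>0$ and $\kappa>0$, while $P$ has the sign of $-\epsilon$. At $h=0$, homogeneity gives $\rho=2/3$ and $P=1/3$.

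For $h>0$ we may compute in the original units. There $x=X\,\mathrm{cn}(\beta t\,|\,m)$, with $\beta^2=1/(1-2m)$ and $X^2=2|m|\beta^2$. The hard case is $0<m<1/2$ and the soft case is $m<0$. With $K(m)$ and $E(m)$ the complete elliptic integrals,

$$
\omega=\frac\pi{2K\sqrt{1-2m}}. \tag{14}
$$

Using $\mathrm{cn}(z+K)=-\sqrt{1-m}\,\mathrm{sn}\,z/\mathrm{dn}\,z$, the integrals for $\mathcal A$ and $I$ reduce to $\int_0^K\mathrm{sn}^2$ and $\int_0^K\mathrm{sn}^2\mathrm{dn}^2$. They give

$$
\mathcal A=\frac4\pi\,\frac{\sqrt{1-m}\,|K-E|}{1-2m},\qquad I=\frac4{3\pi}\,\frac{|(1-m)K-(1-2m)E|}{(1-2m)^{3/2}} .
$$

Differentiation yields $|dI/dm|=(2K/\pi)(1-2m)^{-5/2}$ and

$$
\mathcal A'(I)=\sqrt{\frac{1-2m}{1-m}}\,\Big(3-2m-\frac{2E}K\Big). \tag{15}
$$

Hence

$$
\eta_*=\frac{3\pi\sqrt{1-m}\,(K-E)}{2K\,[(1-m)K-(1-2m)E]},\qquad
\rho=\frac{[(3-2m)K-2E]\,[(1-m)K-(1-2m)E]}{3(1-m)K(K-E)}. \tag{16}
$$

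The sign of $1-\rho$ follows from (15). The square root there decreases with $m$. With $r=E/K$, the derivative of the bracket is

$$
-1+\frac{(r-1+m)^2}{m(1-m)}.
$$

This is negative for $m<0$. It is also negative for $0<m\le1/2$, where $1-m<r<1$. The bracket is positive at $m=1/2$, so $\mathcal A'$ is a positive, decreasing function of $m$.

Since $I$ increases with $|m|$, the function $\mathcal A(I)$ is strictly concave in the hard case and strictly convex in the soft case. As $\mathcal A(0)=0$, we conclude that

$$
0<\rho<1\quad(\text{hard}),\qquad\rho>1\quad(\text{soft}). \tag{17}
$$

### B. Averaged equations

A force $f$ acts on action-angle variables through $I'=fx_\theta$ and $\theta'=\nu-fx_I$. For the two oscillators, write $\theta_{1,2}=\psi\pm\varphi/2$ and $I_{1,2}=J\pm D$. Then $\mathcal R$ changes the signs of $\psi$ and $D$, and the vector field is $\pi$-periodic in $\psi$. It has the form $\mathsf X_0+\mu\mathsf X_1$, where

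$$
\mathsf X_0=\bar\nu\,\partial_\psi+\Delta\,\partial_\varphi,\qquad\bar\nu=\tfrac12[\nu(I_1)+\nu(I_2)],\qquad\Delta=\nu(I_1)-\nu(I_2)=O(D).
$$

We perform one step of resonant averaging [16], tracking the remainder. The substitution $z\to z+\mu\chi(z)$ replaces $\mathsf X_1$ by its $\psi$-average $\overline{\mathsf X}_1$, up to $O(D^2+\mu)$, provided that

$$
(\mathsf X_0\cdot\nabla)\chi=\mathsf X_1-\overline{\mathsf X}_1+(\chi\cdot\nabla)\mathsf X_0+O(D^2).
$$

This system is triangular: we solve first for the $J,D$ components and then for the $\psi,\varphi$ components. Each equation reads $(\bar\nu\partial_\psi+\Delta\partial_\varphi)\chi=f+O(D^2)$, with $f$ of zero mean in $\psi$. If $\mathcal J$ is the zero-mean inverse of $\bar\nu\partial_\psi$, a solution is

$$
\chi=\mathcal J(1-\Delta\partial_\varphi\mathcal J)f .
$$

Both $\mathcal J$ and $\Delta\partial_\varphi$ reverse parity under $\mathcal R$. The substitution therefore commutes with $\mathcal R$, as well as with $\psi\to\psi+\pi$.

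To compute the average, use $\langle\nu x_\theta^2\rangle=I$ and $\langle x_\theta x_I\rangle=0$. Also, $\langle x(\theta+\varphi,I_1)x(\theta,I_2)\rangle$ is symmetric in $I_1,I_2$ and equals $g(\varphi,J)+O(D^2)$. In the new variables we obtain

$$
\begin{aligned}
\psi'&=\nu(J)-\tfrac\mu2g_I(\varphi,J)+O(D^2)+O(\mu^2),\\
\varphi'&=2\nu'(J)D+O(D^3)+O(\mu D)+O(\mu^2),\\
J'&=\mu\eta D+O(\mu D^2)+O(\mu^2),\\
D'&=\mu\,[g_\varphi(\varphi,J)+\eta J]+O(\mu D^2)+O(\mu^2).
\end{aligned}\tag{18}
$$

Start at $\psi=D=0$ with data $(\varphi,J)$. Let $\tau$ be the time at which $\psi=\pi/2$, let $F$ be the value of $D$ at that time, and put $\Omega=\pi/(2\tau)$. If $F=0$, the two symmetries extend this segment to a periodic orbit of frequency $\Omega$. Along the segment $D=O(\mu)$, so

$$
F=\frac{\pi\mu}{2\nu(J)}\,[g_\varphi+\eta J]+O(\mu^2),\qquad\Omega=\nu(J)-\frac\mu2g_I+O(\mu^2). \tag{19}
$$

The implicit function theorem solves $F/\mu=0$ and $\Omega=1$, uniquely near the $\mu=0$ solution, in the form

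$$
J(\varphi)=I_0+O(\mu),\qquad\eta(\varphi)=-g_\varphi(\varphi,I_0)/I_0+O(\mu). \tag{20}
$$

By uniqueness, this curve contains the orbits $v=\pm u$ of the $\gamma=0$ problem. By Section IV.A, $\eta(\varphi)$ has exactly one critical point between them. It is a maximum, at $\varphi_{SC}=\pi/2+O(\mu)$, and its value is $\eta_*+O(\mu)$.

The label $\varphi$ differs from the Fourier phase in (5) by a smooth $O(\mu)$ term. This relabelling changes none of the formulas below, so we may place the two $\gamma=0$ orbits at $\varphi=0$ and $\pi$.

For the hard potential, and for the soft one if $\mathcal K\subset(1,17/9)$, these are the orbits of Result 1. Indeed, (11) also holds at $s=0$, so for small $\mu$ they lie in the ball of uniqueness.

### C. Floquet multipliers

Near the fold the $O(\mu)$ term of $\lambda^2$ vanishes, and the $O(\mu^2)$ term decides stability. Reversibility lets us find that term from (18) alone.

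Use $\psi$ as time. Let $\Phi$ be the linearized propagator of $(\varphi,J,D)$ along the orbit, from $\psi=0$ to $\pi/2$. Let $e$ be the unit vector in the $D$ direction, so that $\mathcal R=1-2ee^T$ in these variables. The propagator over half a period is

$$
M=\mathcal R\,\Phi^{-1}\mathcal R\,\Phi,
$$

as for a symmetric Hill equation [17]. It is a product of two reflections, so its eigenvalues are $1$ and $e^{\pm\pi\lambda/\omega}$. The nontrivial Floquet multipliers are then $e^{\pm2\pi\lambda/\omega}$, with $\lambda$ in the original time units.

Put $\xi=\Phi^{-1}e$. Multiplying the reflections gives $\mathrm{tr}\,M=-1+4\Phi_{DD}\,\xi_D$. The last row of $\Phi\xi=e$ reads $F_\varphi\xi_\varphi+F_J\xi_J+\Phi_{DD}\xi_D=1$. We obtain the exact identity

$$
\sinh^2\frac{\pi\lambda}{2\omega}=-(F_\varphi\xi_\varphi+F_J\xi_J). \tag{21}
$$

On the orbit, $D=O(\mu)$ and $\psi'=1+O(\mu)$. In the variational equation of (18), every coefficient is $O(\mu)$ except the $(\varphi,D)$ entry, which is $2\nu'+O(\mu)$. The $J$ row is $(0,0,\mu\eta)+O(\mu^2)$. Integrating backward from $e$ therefore gives

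$$
\xi_\varphi=-\tfrac\pi2\,[2\nu'+O(\mu)],\qquad\xi_J=-\tfrac\pi2\,[\mu\eta+O(\mu^2)].
$$

From (19) and (20),

$$
F_J=\tfrac\pi2\mu\,(g_{\varphi I}+\eta)+O(\mu^2),\qquad F_\eta=\tfrac\pi2\mu I_0+O(\mu^2).
$$

Differentiating $\Omega=1$ and $F=0$ along the curve (20) gives

$$
\frac{dJ}{d\varphi}=\frac{\mu g_{\varphi I}}{2\nu'}+O(\mu^2),\qquad F_\varphi=-F_J\frac{dJ}{d\varphi}-F_\eta\frac{d\eta}{d\varphi}.
$$

Substituting into (21), we find

$$
\Sigma:=\frac4{\pi^2}\sinh^2\frac{\pi\lambda}{2\omega}
=-2\mu P\,[1+O(\mu)]\,\frac{d\eta}{d\varphi}+\mu^2(\eta^2-g_{\varphi I}^2)+O(\mu^3). \tag{22}
$$

Since $\Sigma$ is small, the orbit is stable for $\Sigma<0$ and unstable for $\Sigma>0$. At $\gamma=0$, the first term reproduces the known stability rule for Hamiltonian two-site breathers [18].

The function $\Sigma/\mu$ is $C^1$-close to $2Pg_{\varphi\varphi}/I_0$. It therefore has exactly one zero $\varphi_{\rm st}$ in $[0,\pi]$, and this zero is simple and within $O(\mu)$ of $\varphi_{SC}$. In that range,

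$$
g_{\varphi I}=-\rho\eta_*+O(\mu),\qquad\frac{d\eta}{d\varphi}=-\kappa\eta_*(\varphi-\varphi_{SC})[1+O(\mu)].
$$

Consequently

$$
\varphi_{SC}-\varphi_{\rm st}=\frac{\mu\eta_*(1-\rho^2)}{2\kappa P}\,[1+O(\mu)].
$$

By (17), this is positive for both potentials. Evaluating (22) at $\varphi_{SC}$, and expanding $\eta$ to second order about that point, we arrive at the following.

**Result 2.** *There is $\mu_0(\mathcal K)>0$ such that the following holds for $\omega^{-2}\in\mathcal K$ and $\mu=s/\omega^2<\mu_0$. The S and A orbits of frequency $\omega$ form a smooth arc with a single fold, located at*

$$
\gamma_{SC}=\frac s\omega\,[\eta_*+O(\mu)]. \tag{23}
$$

*The Floquet exponent at the fold satisfies*

$$
\lambda^2=\gamma_{SC}^2\,(1-\rho^2)\,[1+O(\mu)]. \tag{24}
$$

*Stability changes exactly once along the arc. The change occurs on the S branch, at a value $\gamma_{\rm st}$ with*

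$$
1-\frac{\gamma_{\rm st}}{\gamma_{SC}}=\frac{\gamma_{SC}^2}{\omega^2}\,\frac{(1-\rho^2)^2}{8\kappa P^2}\,[1+O(\mu)]. \tag{25}
$$

*The coefficients are given by (13), (14) and (16).*

In the Schrödinger dimer, the action and the coupling energy are both quadratic in the amplitude. This amounts to $\rho=1$, which is why the RWA misses (24) and (25).

### D. Soft potential

Here $P<0$ and $\rho>1$. The arc has two regimes.

- For $0\le\gamma<\gamma_{\rm st}$, S is unstable and A is stable.
- For $\gamma_{\rm st}<\gamma\le\gamma_{SC}$, both are stable. This corresponds to the narrow Region V in the soft-potential diagram of [8].

As $\omega$ decreases from $1$ to $0$, the coefficient $\eta_*/\omega$ in (23) increases from $1$ to $3/\sqrt2$. The RWA coefficient $1/\omega$ diverges instead.

### E. Hard potential

Here $P>0$ and $0<\rho<1$. The two regimes are as follows.

- For $0\le\gamma<\gamma_{\rm st}$, S is stable and A is unstable.
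- For $\gamma_{\rm st}<\gamma\le\gamma_{SC}$, both are unstable. This corresponds to Region IV in the hard-potential diagram of [8].

For any fixed $s$, letting $\omega\to\infty$ gives

$$
\frac{\omega\gamma_{SC}}s\to\frac{3\pi(K-E)}{\sqrt2\,K^2}\Big|_{m=1/2}\approx0.976,\qquad\frac{\lambda}{\gamma_{SC}}\to\pm\frac{\sqrt5}3 .
$$

The formulas can be compared with the example $s=\sqrt{15}/8$, $\omega=1.25$ of [8], although we do not claim that its $\mu\approx0.31$ is below $\mu_0$. Here $m\approx0.216$, and the leading terms of (23) and (25) give $\gamma_{SC}\approx0.386$ and $\gamma_{\rm st}\approx0.37$. Reference [8] reports the A branch up to $0.386$ and an unstable S orbit at $0.38$.

## V. Global dynamics for the hard potential

We return to Eqs. (1), with $\epsilon=-1$ and any $\gamma>0$. Put

$$
H_1=\tfrac12\dot u^2+\tfrac12u^2+\tfrac14u^4,\qquad H_2=\tfrac12\dot v^2+\tfrac12v^2+\tfrac14v^4,\qquad N=1+H_1+H_2 .
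$$

Since $|\dot N|\le CN$, all solutions exist for all time.

### A. Growth of unbounded solutions

Let $r=4\gamma/3$, $F_1=H_1-\frac\gamma3u\dot u$ and $F_2=H_2+\frac\gamma3v\dot v$. Differentiation gives

$$
\dot F_1=rF_1-\tfrac\gamma3u^2+\tfrac{\gamma^2}9u\dot u-\tfrac{\gamma s}3uv+sv\dot u .
$$

The equation for $F_2$ follows on exchanging $u,v$ and changing the sign of $\gamma$. Thus, with $Z=F_1-F_2$ and constants depending only on $s$ and $\gamma$,

$$
\dot F_1=rF_1+O(N^{3/4}),\qquad\dot F_2=-rF_2+O(N^{3/4}),\qquad\dot Z=rN+O(N^{3/4}). \tag{26}
$$

The function $F_2$ is bounded below, and $N\le C(1+|Z|+|F_2|)$. Young's inequality then gives

$$
\dot F_2\le-\tfrac r2F_2+C(1+|Z|^{3/4}). \tag{27}
$$

Since $|Z|\le CN$, (26) provides a constant $Z_*$ such that $\dot Z\ge rN/2$ whenever $|Z|>Z_*$. Only two cases are possible.

In the first, $|Z|\le Z_*$ for all large $t$. Then (27) bounds $\limsup N$ by a constant depending only on $s$ and $\gamma$.

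In the second, $Z$ exceeds $Z_*$ at some time and afterwards increases at least exponentially. Then (27) gives $F_2=O(Z^{3/4})$. Hence

$$
H_1=Z+O(Z^{3/4}),\qquad\dot Z/Z=r+O(Z^{-1/4}).
$$

The last error term is integrable in time, so $H_1e^{-rt}$ has a finite positive limit.

We now follow the lossy oscillator in this second case. Define

$$
1+u^2+i\sqrt2\,\dot u=L^2e^{i\vartheta},\qquad|\vartheta|<\pi/2 .
$$

Then $L^4=1+4H_1$, so $L$ grows like $e^{\gamma t/3}$, and

$$
\dot\vartheta=-\sqrt2\,u+\gamma\sin\vartheta\cos\vartheta+\sqrt2\,sv\cos\vartheta/L^2 .
$$

The variable $w=\dot v+s\vartheta/\sqrt2$ removes the large force $su$:

$$
\dot v=w+f_1,\qquad\dot w=-\gamma w-v-v^3+f_2+O(|v|/L^2).
$$

Here $f_1=-s\vartheta/\sqrt2$ and $f_2=s\gamma(\vartheta+\sin\vartheta\cos\vartheta)/\sqrt2$.

Both $f_j$ are odd in $\dot u$, so they have zero mean on each orbit of $\ddot u+u+u^3=0$. Let $B_j(u,\dot u)$ be their zero-mean primitives along those orbits. Under $u=LU$, with time multiplied by $L$, the orbits become the ovals $(L^{-2}+U^2)^2+2U'^2=1$. These ovals, the flows on them and $\vartheta$ are smooth in $L^{-2}$ up to $L^{-2}=0$. Therefore

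$$
B_j=O(L^{-1}),\qquad\partial B_j/\partial\dot u=O(L^{-3}).
$$

Since $\gamma\dot u+sv=O(L^2)$, the true solution satisfies $\dot B_j=f_j+O(L^{-1})$. For $\tilde v=v-B_1$ and $\tilde w=w-B_2$ we obtain

$$
\dot{\tilde v}=\tilde w+O(L^{-1}),\qquad\dot{\tilde w}=-\gamma\tilde w-\tilde v-\tilde v^3+O\big((1+\tilde v^2)/L\big).
$$

For small $\delta>0$, the positive definite function $Q=\frac12\tilde w^2+\frac12\tilde v^2+\frac14\tilde v^4+\delta\tilde v\tilde w$ obeys

$$
\dot Q\le-cQ+C(1+Q)/L,\qquad c>0 .
$$

Thus $v$ and $w$ tend to zero exponentially.

Finally, the rescaled equation for $u$ tends to $U''+U^3=0$ on bounded intervals of rescaled time. So $u$ has arbitrarily large zeros, and along them $|\vartheta|\to\pi/2$. This proves the next statement.

**Result 3.** *Let $\epsilon=-1$ and $\gamma>0$. There is $N_0(s,\gamma)$ such that every solution has exactly one of two behaviors as $t\to\infty$. Either $\limsup N\le N_0$, or*

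$$
H_1e^{-4\gamma t/3}\to C\in(0,\infty),\qquad v\to0,\qquad\limsup|\dot v|=\frac{\pi s}{2\sqrt2}. \tag{28}
$$

The displacement of the lossy oscillator decays, as observed in [8], but its kinetic energy does not. Its limiting velocity amplitude is independent of $\gamma$ and of the initial data.

### B. The $\mathcal{PT}$ phase transition

Let $\sigma=(1-\sqrt{1-s^2})/s$. Then $2\sigma/(1+\sigma^2)=s$ and $s^2(1+\sigma^2)=\gamma_{PT}^2$. The combinations

$$
p=\frac{v-\sigma u}{\sqrt{1+\sigma^2}},\qquad q=\frac{u-\sigma v}{\sqrt{1+\sigma^2}}
$$

satisfy $p^2+q^2=u^2+v^2-2suv$. With $W=u\dot u+v\dot v-\frac\gamma2(u^2-v^2)$, Eqs. (1) give

$$
\frac d{dt}\Big[H_1-H_2-\frac{s\sigma}2(u^2-v^2)\Big]=\gamma(\dot u^2+\dot v^2)+\gamma_{PT}(p\dot u-q\dot v),
$$

$$
\dot W=\dot u^2+\dot v^2-p^2-q^2-u^4-v^4 .
$$

Hence $\mathcal L=H_1-H_2-\frac{s\sigma}2(u^2-v^2)-\frac\gamma2W$ satisfies

$$
2\dot{\mathcal L}=(\gamma-\gamma_{PT})(\dot u^2+\dot v^2+p^2+q^2)+\gamma_{PT}\big[(\dot u+p)^2+(\dot v-q)^2\big]+\gamma(u^4+v^4). \tag{29}
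$$

Suppose first that $\gamma\ge\gamma_{PT}$. For a solution bounded as $t\to\infty$, (29) makes $u^4+v^4$ integrable. The first and second derivatives are bounded, so $(u,\dot u,v,\dot v)\to0$. The same argument applies as $t\to-\infty$. A solution bounded on the whole line therefore has $\mathcal L(\pm\infty)=0$, and (29) forces it to vanish.

The initial data that converge to zero form a null set. To see this, fix a ball about the origin. The data whose orbits stay in that ball for all $t\ge j$ have volume at most that of the ball, by volume preservation. These sets increase with $j$ and cover all convergent data, and the ball is arbitrarily small.

For $0<\gamma<\gamma_{PT}$ we use Devaney's center theorem [19]. It concerns a smooth field on $\mathbb R^{2n}$, reversed by an involution whose $n$-dimensional fixed set contains an equilibrium. If $\pm i\omega$ are simple eigenvalues there and no other eigenvalue is an integer multiple of $i\omega$, a family of periodic orbits emanates from the equilibrium. This applies at the origin with $\omega=\omega_2$, because $0<\omega_1<\omega_2$.

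**Result 4.** *Let $\epsilon=-1$ and $\gamma>0$. A nonzero solution bounded on the whole real line exists if and only if $\gamma<\gamma_{PT}$. For $\gamma\ge\gamma_{PT}$, every solution either tends to zero or obeys (28). The latter holds for almost all initial data, and in particular whenever $\mathcal L>0$.*

Thus the hard nonlinearity sustains no periodic, quasi-periodic or bounded chaotic motion in the linearly broken phase. By Section III.B, the soft nonlinearity does sustain periodic motion there.

## VI. Conclusions and Future Challenges

We have derived the main features of the phase diagram of [8] from the oscillator equations themselves. The S and A orbits exist at finite coupling, with explicit bounds on the error of the RWA. At weak coupling they do not exchange stability where they merge. The concavity or convexity of $\mathcal A(I)$ determines whether both are unstable or both are stable near the fold. For the hard potential we have also obtained the exact global threshold and the growth law of all unbounded solutions.

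Several questions remain. The constant $\mu_0$ is not explicit, so stability at the finite couplings of [8] still rests on the numerics of that work. Reference [8] also found a low-frequency instability of the soft A branch. Result 2 excludes it at fixed $\omega$ as $s\to0$, and describing it requires a different limit. We have not addressed the nonlinear stability of the elliptic orbits, or the effect of the $3{:}1$ resonance for $s>4/5$. It would also be natural to seek analogs of (24) and (29) for breathers in $\mathcal{PT}$-symmetric oscillator lattices.
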